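\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{conjA}{Conjecture}
\newtheorem*{quA}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Simple modules of $\SU_3(p)$ whose twisted cohomology vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of simple modules in the principal block after twisting by a Sylow-trivial module. For $\SU_3(p)$, with $p$ odd and $p\not\equiv 2\pmod 3$, we determine exactly when it vanishes in all degrees. This happens for two simple modules, each with $p-1$ twists. The twisted form of the Linnell--Stammbach conjecture is therefore false. The untwisted conjecture is not settled here.
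\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p$. A $kG$-module with non-zero cohomology has a summand in the principal block. For simple modules the converse has been an open problem since the 1980s, and it is usually named after Linnell and Stammbach.

\begin{conjA}
If $L$ is a simple module in the principal block of $kG$, then $H^*(G,L)\neq0$.
\end{conjA}

Linnell \cite{Li} proved this for $p$-solvable groups, and Linnell and Stammbach \cite{LS} for $p$-constrained groups. Benson, Carlson and Robinson \cite{BCR} and Benson \cite{Be1} showed that a module in the principal block without cohomology has its support variety inside the \emph{nucleus} of $G$. The nucleus is the union of the varieties of the elementary abelian subgroups whose centralizers are not $p$-nilpotent.

An indecomposable $kG$-module $E$ is \emph{Sylow-trivial} if its restriction to a Sylow $p$-subgroup is the sum of $k$ and a free module. These modules correspond to rank one local systems on the orbit category of non-trivial $p$-subgroups (see Grodal \cite{Gr}). So $H^*(G,L\otimes E)$ is a twisted cohomology of $L$, and the conjecture has a twisted form.

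\begin{quA}
Let $L$ be a simple module in the principal block and $E$ a Sylow-trivial module, and assume that $L\otimes E$ has a non-projective summand in the principal block. Is $H^*(G,L\otimes E)\neq 0$?
\end{quA}

We have not seen this question in print. It is natural because the results above do not distinguish it from the conjecture. Tensoring with $E$ does not change support varieties, and the $p$-constrained case reduces to one-dimensional $E$.

We show that the answer is negative. Let $p$ be odd with $p\not\equiv2\pmod3$, and let $G=\SU_3(p)$. Let $B=UT$ be the upper triangular subgroup, and let
\[C=\{\operatorname{diag}(t,t^{-2},t)\mid t^{p+1}=1\}\leq T,\]
with $\varepsilon$ the character $t$ of $C$. Write $L(\lambda_1,\lambda_2)$ for the simple module with restricted highest weight $\lambda_1\omega_1+\lambda_2\omega_2$. For a character $\chi$ of $T$, set $E_\chi=\Ind_B^G\chi$.

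\begin{thmA}[see Theorem \ref{main}]\label{A}
Let $L$ be a simple module in the principal block of $kG$. Then $H^*(G,L\otimes E_\chi)=0$ if and only if
\begin{enumerate}[(a)]
\item $L=L(p-1,p-2)$ and $\chi|_C=\varepsilon^2$, or
\item $L=L(p-2,p-1)$ and $\chi|_C=\varepsilon^{-2}$.
\end{enumerate}
\end{thmA}

\begin{thmA}[see Corollary \ref{cor}]\label{B}
The Question has a negative answer for $\SU_3(p)$. In particular, a self-equivalence of the stable category of the principal block can send a simple module to a module without cohomology.
\end{thmA}

Since $\varepsilon^2\neq1$, these are not counterexamples to the conjecture, which we have not been able to prove or disprove. They show that a proof of it must use some property of simple modules which is lost on tensoring with a Sylow-trivial module.

We filter $kU$ by the powers of its radical and compare it with the restricted enveloping algebra of the Heisenberg Lie algebra. The resulting spectral sequence is due to May \cite{Ma}, and its use for finite groups of Lie type goes back to Friedlander and Parshall \cite{FP} and Lin and Nakano \cite{LN}. The vanishing comes from one family of differentials, together with periodicity.

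\textbf{Organization.} Section \ref{sec background} gives the background. Section \ref{sec first} computes the first page of the spectral sequence. Section \ref{sec occur} finds the characters of $T$ which occur in $H^*(U,L)$, and Section \ref{sec missing} those which do not. Section \ref{sec example} describes the smallest example.

\section{Background}\label{sec background}

From now on $p$ is odd and $p\not\equiv2\pmod 3$. All modules are finite dimensional.

\subsection{The group and its simple modules}

We use the antidiagonal hermitian form, so that
\[
U=\left\{\begin{pmatrix}1&\mu&\nu\\0&1&-\mu^p\\0&0&1\end{pmatrix}\;\middle|\;\nu+\nu^p+\mu^{p+1}=0\right\},\qquad
T=\{\operatorname{diag}(t,t^{p-1},t^{-p})\},
\]
with entries in $\F_{p^2}$. The group $U$ is extraspecial of order $p^3$ and exponent $p$. Let $Z$ be its centre.

We write weights additively. The simple roots restrict to $T$ as $\alpha(t)=t^{2-p}$ and $\beta=p\alpha$. As $p-2$ is prime to $p^2-1$, the character $\alpha$ generates $\Hom(T,k^\times)$. The torus acts on $Z$ through $\alpha+\beta$, whose kernel is $C$. On $C$, the weights $\omega_1,\omega_2,\alpha,\beta$ restrict to $\varepsilon,\varepsilon^{-1},\varepsilon^3,\varepsilon^{-3}$.

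Let $\tau$ be the automorphism of $G$ which raises entries to the $p$th power. It preserves $U$ and $T$, inverts $C$, and exchanges $L(\lambda_1,\lambda_2)$ and $L(\lambda_2,\lambda_1)$.

The simple $kG$-modules are the $L(\lambda_1,\lambda_2)$ with $0\le\lambda_i\le p-1$. The Steinberg module $L(p-1,p-1)$ is projective, and all the others lie in the principal block \cite{Hu}. For $1\leq r,s\leq p$ we set
\[M(r,s)=L(r-1,s-1)^*.\]
We give \emph{bidegree} $(i,j)$ to the weight space of $M(r,s)$ which lies $i\alpha+j\beta$ above the lowest weight for $\SL_3(k)$.

The characters of these modules are known \cite{Br}. The module $L(r-1,s-1)$ has the Weyl character, unless $r,s<p<r+s$. In that case one subtracts the Weyl character for $(p-s,p-r)$. We call $(r,s)\neq(p,p)$ \emph{singular} if $r=p$, $s=p$ or $r+s=p$. For such a pair, $M(r,s)$ has dimension $rs(r+s)/2<p^3$ and Hilbert series $W(r,s)/\Delta$, where
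\begin{align*}
W(r,s)&=1-X^r-Y^s+X^rY^{r+s}+X^{r+s}Y^s-X^{r+s}Y^{r+s},\\
\Delta&=(1-X)(1-Y)(1-XY).
\end{align*}
If $r,s<p$ and $r+s\ne p$, the dimension is congruent modulo $p$ to $rs(r+s)/2$ or to $rs(r+s)$, so it is prime to $p$.

\subsection{Support varieties}

We need the following facts about the variety $V_K(M)$ of a module for a finite group $K$ (see \cite[Chapter 5]{Be2}).
\begin{enumerate}[(V1)]
\item If $K$ is a $p$-group and $p\nmid\dim M$, then the annihilator of the finitely generated $H^*(K,k)$-module $H^*(K,M)$ is nilpotent.
\item $V_K(M)$ is the union of the images of the varieties $V_E(M)$, for $E\le K$ elementary abelian, and $V_E(M)$ can be computed as a rank variety.
\item If $\zeta\in H^n(K,k)$ vanishes at no non-zero point of $V_K(M)$, then $\zeta$ induces a stable isomorphism $\Omega^nM\cong M$.
\end{enumerate}

\subsection{The May spectral sequence}

Let $\n$ be the Lie algebra of strictly upper triangular $3\times3$ matrices over $k$, with basis $x=e_\alpha$, $y=e_\beta$ and $z=[x,y]$. Let
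\[R=U(\n)/(x^p,y^p,z^p)\]
be its restricted enveloping algebra, with $x$ in bidegree $(1,0)$ and $y$ in bidegree $(0,1)$. The \emph{height} of a bidegree $(i,j)$ is $i+j$, and its \emph{residue} is $i-j$ modulo $p+1$.

Let $J$ be the radical of $kU$. By the theorem of Jennings and Quillen \cite{Qu}, the graded algebra for the $J$-adic filtration is $R$. If $w\in U$ has entry $\mu$ as above, the class of $w-1$ in $J/J^2$ is $\mu x-\mu^py$.

Let $M$ be one of the modules $M(r,s)$, which include $k=M(1,1)$, and let $\lambda$ be the highest weight of $M^*$. Filter $M$ by height. Then $w-1$ raises the filtration, with leading term $\mu x-\mu^py$. So the associated graded module is $M$ with its natural action of $R$. Filtering the bar complex $\Hom(J^{\otimes n}\otimes M,k)$ by total height gives a spectral sequence
\[E_1=\Ext^*_R(M,k)\Longrightarrow\Ext^*_{kU}(M,k)=H^*(U,M^*).\]
The filtration is finite in each degree, and $d_m$ lowers the height by $m$. Concatenation of cochains makes this spectral sequence a differential module over the one for $M=k$.

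A class of bidegree $(i,j)$ is a $T$-eigenvector with character $\lambda-i\alpha-j\beta$. The differentials are $T$-equivariant, so they preserve $i+pj$ modulo $p^2-1$. In particular they preserve residues, and $d_m=0$ unless $p-1$ divides $m$. We write $d=d_{p-1}$, and we regard it as a differential on $E_1$.

Since $3$ is invertible modulo $p+1$, the residues correspond bijectively to the characters of $C$.

Let $a,b,c\in\Ext_R^2(k,k)$ be the classes of the central relations $x^p,y^p,z^p$. Their bidegrees are $(p,0)$, $(0,p)$ and $(p,p)$. They are the images of the basis dual to $x,y,z$ under Hochschild's map $(\n^*)^{(1)}\to\Ext_R^2(k,k)$. This map is natural for restricted subalgebras, and it is an isomorphism for those of dimension one. Let $u\in\Ext_R^1(k,k)$ be dual to $y$.

\begin{lemma}\label{dc}
The classes $a$ and $b$ are permanent cycles. Moreover $dc=\kappa\,bu+c'$, where $\kappa\in k^\times$ and $c'$ has bidegree $(p+1,0)$.
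\end{lemma}

\begin{proof}
A non-zero class of degree $3$ has height at least $3$. This proves the first claim, and it shows that $c$ is a permanent cycle if $dc=0$.

The class $dc$ has height $p+1$. As $i+pj$ is preserved modulo $p^2-1$, its components have bidegrees $(0,p+1)$ and $(p+1,0)$. In bidegrees $(0,j)$ the bar complex of $R$ is that of $k[y]/(y^p)$, so the first component is a multiple $\kappa\,bu$.

Suppose that $\kappa=0$. The automorphism $\tau$ exchanges the two coordinates of the bidegree and preserves the line spanned by $c$. Hence $c'=0$ too, and $c$ is a permanent cycle. It restricts non-trivially to $k[z]/(z^p)$, and the spectral sequence for $Z$ collapses. So the restriction $H^2(U,k)\to H^2(Z,k)$ is non-zero.

This is impossible. Indeed, the class of the extension $Z\to U\to U/Z$ is the product $v_1v_2$ of a basis of $H^1(U/Z,\F_p)$. In the Lyndon--Hochschild--Serre spectral sequence, the generator of $H^2(Z,\F_p)$ transgresses to the Bockstein of $v_1v_2$, which is non-zero on the third page.
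\end{proof}

\section{The first page for singular weights}\label{sec first}

We write $M\langle i,j\rangle$ for $M$ with all bidegrees raised by $(i,j)$.

\begin{lemma}\label{sequences}
Let $1\leq s\leq p-1$ and $r=p-s$. There are exact sequences of bigraded $R$-modules
\begin{gather}
0\to M(s,r)\langle p,s\rangle\to R/Ry^s\to M(p,s)\to0,\label{one}\\
0\to M(r,s)\langle p,p\rangle\to (R/Rx^s)\langle r,0\rangle\to R/Ry^s\to M(r,s)\to0.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Let $r'\in\{p,r\}$. We work with graded modules for the restricted enveloping algebra of $\mathfrak{sl}_3$ (see \cite[II.9]{Ja}). The baby Verma module with the same lowest weight as $M(r',s)$ is free over $R$ on a vector $v$, and its head is $M(r',s)$.

The vector $y^sv$ is killed by both negative simple root vectors. So $Ry^sv$ is a proper submodule, and we get a surjection $R/Ry^s\to M(r',s)$ of graded $\mathfrak{sl}_3$-modules. Let $K$ be its kernel.

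The Hilbert series of $R/Ry^s$ is $(1-X^p)(1-Y^s)(1-X^pY^p)/\Delta$. Expanding, one checks that
\begin{align*}
(1-X^p)(1-Y^s)(1-X^pY^p)&=W(p,s)+X^pY^s\,W(s,r)\\
&=W(r,s)+X^r\,W(s,p).
\end{align*}
Thus $K$ has the Hilbert series of $M(s,r)\langle p,s\rangle$ if $r'=p$, and that of $M(s,p)\langle r,0\rangle$ if $r'=r$.

In the basis $\omega_1,\omega_2$, the lowest weight of $K$ is $(1+r,1-r)$ in the first case and $(1+r,1-p)$ in the second. Modulo $p$, these are the lowest weights of $M(s,r)$ and $M(s,p)$. So $K$ has the corresponding simple module as a composition factor, and is equal to it by dimension.

The first case is \eqref{one}. Exchanging the roles of $x$ and $y$ in \eqref{one} gives
\[0\to M(r,s)\langle s,p\rangle\to R/Rx^s\to M(s,p)\to0.\]
Splicing this with the second case gives \eqref{two}.
\end{proof}

Let $M=M(r,s)$ with $s<p$. In bidegrees $(0,j)$, the bar complex of $M$ is that of the $k[y]/(y^p)$-module $k[y]/(y^s)$. So in these bidegrees $\Ext_R^*(M,k)$ has a basis
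\[b^le,\quad b^lf\qquad(l\geq0),\]
where $e$ has degree $0$ and bidegree $(0,0)$, and $f$ has degree $1$ and bidegree $(0,s)$. If $r<p$, there is in the same way a basis $a^le$, $a^lf'$ in bidegrees $(i,0)$, where $f'$ has degree $1$ and bidegree $(r,0)$.

For $M(p,s)$, let $\delta$ be the connecting map of \eqref{one}. Apply it to the classes $e$ and $f'$ of $M(s,p-s)$, and set $g=\delta(e)$ and $h=\delta(f')$. Then $g$ has degree $1$ and bidegree $(p,s)$, and $h$ has degree $2$ and bidegree $(p+s,s)$.

We call the following classes \emph{basic}, for $l\geq0$:
\[
\begin{array}{ll}
b^le,\quad b^lf,\quad a^{l+1}e,\quad a^lf'&\text{for }M(p-s,s),\\[2pt]
b^le,\quad b^lf,\quad a^lg,\quad a^lh&\text{for }M(p,s).
\end{array}
\]

\begin{proposition}\label{page}
Let $1\le s\le p-1$, and let $M$ be $M(p-s,s)$ or $M(p,s)$. The basic classes are non-zero. The space $\Ext^*_R(M,k)$ has a basis indexed by the pairs $(m,\theta)$, with $m\geq0$ and $\theta$ basic. The element indexed by $(m,\theta)$ has the degree and the bidegree of $c^m\theta$, and no bidegree occurs twice. For $M(p,s)$ we also have $bg\neq0$.
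\end{proposition}

\begin{proof}
Set $r=p-s$. Let $\Pi(N)$ be the Poincar\'e series of $\Ext_R^*(N,k)$, with a variable $t$ for the degree. An exact sequence $0\to K\to F\to N\to0$ gives $\Pi(N)\leq\Pi(F)+t\,\Pi(K)$ coefficientwise, with equality at $t=-1$. By Shapiro's lemma,
\[\Pi(R/Ry^s)=\frac{1+tY^s}{1-t^2Y^p},\qquad \Pi(R/Rx^s)=\frac{1+tX^s}{1-t^2X^p}.\]
Iterating \eqref{two}, we obtain
\[
\Pi(M(r,s))\leq\frac1{1-t^2X^pY^p}\left(\frac{1+tY^s}{1-t^2Y^p}+\frac{tX^r+t^2X^p}{1-t^2X^p}\right),
\]
with equality at $t=-1$. Each monomial $X^iY^j$ occurs at most once on the right. So the two sides are equal, and this is the statement for $M(r,s)$.

Now use \eqref{one}. The classes of $R/Ry^s$ have $i=0$, and those of $M(s,r)\langle p,s\rangle$ have $i\geq p$. So $\delta$ is injective, and its cokernel has the basis $b^le$, $b^lf$. As $\delta$ commutes with $a$ and $b$, the classes $a^lg$, $a^lh$ and $bg$ are non-zero.

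Finally, $\delta(b^{l+1}e)$ has the degree and bidegree of $cb^lf$, and $\delta(b^lf)$ has those of $cb^le$. The statement for $M(p,s)$ therefore follows from the one for $M(s,r)$.
\end{proof}

\section{Characters which occur}\label{sec occur}

The periodic simple modules of twisted Chevalley groups were determined by Fleischmann and Jantzen \cite{FJ}. We need the period and the action of $T$, so we give a direct argument.

\begin{lemma}\label{period}
Let $M=M(r,s)$ be singular. Then $\Omega^{2p}M\cong M$ as $k[UC]$-modules. If a character of $T$ occurs in $H^*(U,M^*)$, then so does every character with the same restriction to $C$.
\end{lemma}

\begin{proof}
Using $\tau$, we may assume that $s<p$. Let $\xi$ be a linear combination of $x$ and $y$ with both coefficients non-zero, and let $\Lambda=k[\xi]/(\xi^p)$, graded by height. By the Poincar\'e--Birkhoff--Witt theorem, $R/Rx^s$ and $R/Ry^s$ are free over $\Lambda$.

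Let $N$ be the non-projective part of $M(p-s,s)$ over $\Lambda$. By \eqref{two}, $\Omega^2N$ is $N$ shifted by $2p$. For any graded $\Lambda$-module without projective summands, $\Omega^2$ is the shift by $p$. Hence $N=0$. This holds for every $s<p$, so by \eqref{one} the module $M(p,s)$ is also free over $\Lambda$.

Every elementary abelian subgroup of $U$ lies in some $\langle w\rangle\times Z$ with $w\notin Z$. Let $w_0$ generate $Z$, and let $\eta=\gamma(w-1)+\gamma'(w_0-1)$ with $\gamma\neq0$. The leading term of $\eta$ is an element $\xi$ as above. The rank of $\eta^{p-1}$ on $M$ is at least that of $\xi^{p-1}$, so $M$ is free over $k[\eta]/(\eta^p)$. By (V2), the variety of $M$ lies in the image of the variety of $Z$.

There is a class $\zeta\in H^{2p}(U,k)$ with non-zero restriction to $Z$, for instance the top Chern class of a faithful irreducible complex representation. Replacing $\zeta$ by one of its components, we may assume that it is a $T$-eigenvector. Its character is then $-p(\alpha+\beta)$, which generates $\Hom(T/C,k^\times)$. In particular $\zeta\in H^{2p}(UC,k)$.

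As $\dim M<p^3$, the module $M$ has no projective summand over $U$. By (V3), $\Omega^{2p}M\cong M$, and multiplication by $\zeta$ is injective on $\Ext^*_{kU}(M,k)$. Both statements follow.
\end{proof}

\begin{proposition}\label{regular}
If $p\nmid\dim L$, then every character of $T$ occurs in $H^*(U,L)$.
\end{proposition}

\begin{proof}
The $k$-span of the Bocksteins in $H^2(U/Z,k)$ is isomorphic to $\Hom(U/Z,k)$. So it contains an eigenvector of character $-\alpha$, and this class is not nilpotent on any non-central subgroup of order $p$ in $U$. By (V1), some $T$-eigenvector of $H^*(U,L)$ is killed by no power of it. As $\alpha$ generates the character group, the result follows.
\end{proof}

\begin{proposition}\label{singular}
Let $1\le s\le p-1$, and let $M$ be $M(p-s,s)$ or $M(p,s)$. Every residue occurs in $\Ext^*_{kU}(M,k)$, except possibly the residue $1$ when $M=M(p,p-1)$.
\end{proposition}

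\begin{proof}
We first look for permanent cycles. The classes $e$, $f$ and $f'$ have height at most $p-1$, so they are permanent cycles.

For $M(p,s)$, Proposition \ref{page} shows that classes of degree $2$ have height at least $p$. It also shows that classes of degree $3$ have height at least $p+s$, with equality only for the multiples of $bf$. A differential on $g$ lands in height at most $s+1$, and one on $h$ in height at most $2s+1$. So $g$ and $h$ are permanent cycles if $s\leq p-2$.

If $s=p-1$, the only possible target for $h$ is a multiple of $bf$. The values of $i+pj$ modulo $p^2-1$ are $p$ for $h$ and $2-p$ for $bf$. These differ, so $h$ is again a permanent cycle. By Lemma \ref{dc}, all basic classes are permanent cycles, except possibly the $a^lg$ for $M(p,p-1)$.

Now fix a residue, different from $1$ if $M=M(p,p-1)$. It occurs in $E_1$, since $b^le$ has residue $l$. As $c$ has residue $0$, the lowest degree in which it occurs contains a basic class $\theta$ of this residue.

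For $M(p,p-1)$, the class $\theta$ is not of the form $a^lg$. Indeed $g$ has residue $1$, and $ag$ has the same residue as $e$. For $l\geq2$, the class $a^lg$ has the same residue as $a^{l-2}h$, which has smaller degree.

So $\theta$ is a permanent cycle. It is not a boundary, because its residue does not occur in lower degrees.
\end{proof}

\section{The missing character}\label{sec missing}

In this section $M=M(p,p-1)$. The classes $e,f,g,h$ then have residues $0,2,1,-1$, and the classes $a,b,c$ have residues $-1,1,0$.

\begin{lemma}\label{nonzero}
For all $l,m\geq0$, we have $b^lc^me\neq0$ in $\Ext_R^*(M,k)$.
\end{lemma}

\begin{proof}
Let $\xi=y+z$ and $\Lambda=k[\xi]/(\xi^p)$. Both $b$ and $c$ restrict to non-zero elements of $\Ext^2_\Lambda(k,k)$, and these are invertible in Tate cohomology. So it is enough to show that the map $e\colon M\to k$ does not factor through a projective $\Lambda$-module.

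Let $v$ be a lowest weight vector of $M$, so that $y^{p-1}v=0$ and $e(v)\neq0$. The root element $x_\alpha(1)\in\SL_3(k)$ acts on $M$ and conjugates $y$ to $\xi$. Hence $v'=x_\alpha(1)v$ satisfies $\xi^{p-1}v'=0$ and $e(v')=e(v)\neq0$.

The image of $v'$ in a projective $\Lambda$-module $Q$ lies in $\xi Q$. It is therefore killed by every homomorphism $Q\to k$, and $e$ cannot factor through $Q$.
\end{proof}

\begin{proposition}\label{low}
The residue $1$ does not occur in $\Ext^n_{kU}(M,k)$ for $0\leq n\leq2p-2$.
\end{proposition}

\begin{proof}
The basic classes of residue $1$ and of degree less than $2p$ are $g$ and $be$, of degrees $1$ and $2$. The next one is $a^{p-1}h$, of degree $2p$. By Proposition \ref{page}, the part of $E_1$ of residue $1$ is zero in degree $0$, and it has dimension one in each of the degrees $1,\dots,2p-1$. So it is enough to show that $d$ is non-zero on it in degree $2m+1$, for $0\leq m\leq p-2$.

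We need two relations. First, the classes in bidegrees $(0,j)$ are those of the $k[y]/(y^p)$-module $k[y]/(y^{p-1})=\Omega^{-1}k$. Under the identification of $\Ext^n(\Omega^{-1}k,k)$ with the Tate cohomology of $k$ in degree $n-1$, the class $f$ corresponds to a unit. Hence $uf\neq0$, and we can normalize $f$ so that
\[uf=be.\]
Second, $cf$ and $bg$ both have bidegree $(p,2p-1)$. By Proposition \ref{page}, this bidegree is spanned by $bg$. So there is a scalar multiple $g_0$ of $g$ with
\[cf=bg_0.\]

The ring $\Ext_R^*(k,k)$ is graded commutative, and $db=0$ and $df=0$. Lemma \ref{dc} gives
\[
b\,d(c^mg_0)=d(c^{m+1}f)=(m+1)\,c^m(\kappa\,bu+c')f.
\]
The terms $buf$ and $c'f$ have bidegrees $(0,2p)$ and $(p+1,p-1)$, which are different. So one homogeneous component of the right-hand side is
\[(m+1)\,\kappa\,b^2c^me.\]
By Lemma \ref{nonzero}, it is non-zero for $0\leq m\leq p-2$. Thus $d(c^mg_0)\neq0$. As $c^mg_0$ has degree $2m+1$ and residue $1$, the proof is complete.
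\end{proof}

\begin{proposition}\label{all}
The residue $1$ does not occur in $\Ext^*_{kU}(M,k)$.
\end{proposition}

\begin{proof}
Let $P_*$ be the minimal projective resolution of $M$ over $UC$. There is an indecomposable projective module $Q$ whose multiplicity $m_n$ in $P_n$ is, for every $n$, the dimension of the part of residue $1$ in $\Ext^n_{kU}(M,k)$. By Lemma \ref{period}, we have $m_{n+2p}=m_n$ and an exact sequence
\[0\to M\to P_{2p-1}\to\dots\to P_0\to M\to0.\]
So the alternating sum of the Brauer characters of $P_0,\dots,P_{2p-1}$ is zero. The Brauer characters of the indecomposable projective modules are linearly independent. Hence
\[m_0-m_1+\dots+m_{2p-2}-m_{2p-1}=0.\]
By Proposition \ref{low}, all the terms but the last are zero. So $m_{2p-1}=0$, and $m_n=0$ for all $n$ by periodicity.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a non-projective simple $kG$-module and $\chi$ a character of $T$. Then $H^*(G,L\otimes E_\chi)=0$ if and only if the pair $(L,\chi|_C)$ is
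\[(L(p-1,p-2),\varepsilon^2)\quad\text{or}\quad(L(p-2,p-1),\varepsilon^{-2}).\]
\end{theorem}

\begin{proof}
By Shapiro's lemma, and since $T$ has order prime to $p$,
\[H^*(G,L\otimes E_\chi)\cong H^*(B,L\otimes\chi)\cong(H^*(U,L)\otimes\chi)^T.\]
This is zero exactly when $\chi^{-1}$ does not occur in $H^*(U,L)$. By Proposition \ref{regular}, this never happens if $p\nmid\dim L$.

Otherwise $L^*=M(r,s)$ is singular. Using $\tau$, we may assume that $s<p$. By Lemma \ref{period}, only $\chi|_C$ matters. By Propositions \ref{singular} and \ref{all}, every residue occurs in $H^*(U,L)$, with the single exception of the residue $1$ for $L=L(p-1,p-2)$.

The highest weight of this module restricts to $\varepsilon$ on $C$. So the missing character of $C$ is $\varepsilon\cdot\varepsilon^{-3}=\varepsilon^{-2}$.
\end{proof}

\begin{corollary}\label{cor}
Let $L=L(p-1,p-2)$, and let $\chi$ be a character of $T$ with $\chi|_C=\varepsilon^2$.
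\begin{enumerate}[(a)]
\item The module $E_\chi$ is Sylow-trivial and lies in the principal block. The module $L\otimes E_\chi$ has a non-projective summand in the principal block, but $H^*(G,L\otimes E_\chi)=0$.
\item Tensoring with $E_\chi$ induces a self-equivalence of the stable category of the principal block, which sends $L$ to a module without cohomology.
\item If $\Li$ is the centric linking system of $G$ at $p$, then $H^*(|\Li|,L\otimes\chi)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $U$ has one fixed point and one regular orbit on $G/B$, so $E_\chi|_U\cong k\oplus kU$. If $E_\chi$ were decomposable, it would have a one-dimensional summand. This summand would be trivial, since $G$ is perfect, and then $\chi=1$. So $E_\chi$ is Sylow-trivial.

In particular $E_\chi\otimes E_\chi^*$ is the sum of $k$ and a projective module. Hence tensoring with $E_\chi$ is a self-equivalence of the stable category of $kG$, and $L\otimes E_\chi$ is not projective. The only non-principal block has defect zero, so (a) and (b) follow from Theorem \ref{main}.

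Distinct Sylow $p$-subgroups of $G$ intersect trivially, so $\Li$ is also the centric linking system of $B$. As $C_B(U)\leq U$, the group $B$ is a model of its constrained fusion system. Thus $|\Li|$ is a classifying space of $B$ (see Molinier \cite[Section 3]{Mo}), and $H^*(|\Li|,L\otimes\chi)\cong H^*(B,L\otimes\chi)=0$.
\end{proof}

\section{The smallest example}\label{sec example}

Let $p=3$, so that $G=\SU_3(3)$ is simple of order $6048$. The torus $T$ has order $8$ and $C$ has order $4$. The module $L=L(2,1)$ has dimension $15$, and its period over $UC$ divides $6$. In the first period, the part of $E_1$ of residue $1$ is spanned by the following classes.
\[
\begin{array}{c|cccccc}
\text{degree}&0&1&2&3&4&5\\\hline
\text{class}&0&g&be&cg&bce&c^2g\\
\text{bidegree}&&(3,2)&(0,3)&(6,5)&(3,6)&(9,8)
\end{array}
\]
Up to non-zero scalars, $d$ sends $g$ to $be$ and $cg$ to $bce$. The class $c^2g$ is then the only one left, and the argument of Proposition \ref{all} shows that it cannot survive.

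So, for $\chi(t)=t^2$ and for $\chi(t)=t^6$, the Sylow-trivial module $E_\chi$ of dimension $28$ satisfies
\[H^n(\SU_3(3),L\otimes E_\chi)=0\qquad\text{for all }n\geq0.\]
For the six other characters of $T$, including the trivial one, the cohomology is non-zero.

\end{document}
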